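\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfX}{\mathbf{X}}
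\newcommand{\bfY}{\mathbf{Y}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\spr}{spread}
\DeclareMathOperator{\mesh}{mesh}

\begin{document}

\title{A converse to Hall's class number formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of P.~Hall, the number of conjugacy classes of a group of
order $p^n$ is congruent to $p^n$ modulo $(p-1)(p^2-1)$. We prove that
every integer between $p^{C\sqrt n}$ and $p^n/n^C$ which satisfies this
congruence is the class number of a group of order $p^n$, where $C$
depends only on $p$. The upper limit is best possible apart from the
value of $C$. It follows that the groups of order $p^n$ have
$p^{n-\Theta(\log n)}$ different class numbers. We also determine, up to
finitely many exceptions for each $p$, the integers which are class
numbers of $p$-groups. The constructions use commutator matrices with
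prescribed degeneracy loci.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about any numerical invariant of finite groups is which
values it takes. For the character degrees and the class sizes of
$p$-groups the answer is known. Isaacs~\cite{Isaacs86} and Cossey and
Hawkes~\cite{CosseyHawkes} showed, respectively, that these may be
arbitrary finite sets of powers of $p$ containing~$1$, and
Fern\'andez-Alcober and Moret\'o~\cite{FM} showed that the cardinalities
of the two sets are independent for nonabelian groups. This paper
addresses the question for the class number.

Let $p$ be a prime, and let $k(G)$ denote the number of conjugacy classes
of a finite group $G$. We study the set
$$
\cK(p,n)=\{k(G) : G \text{ is a group of order } p^n\}.
$$
The classical restriction on its elements is due to P.~Hall. If
$|G|=p^n$ and $n=2j+e$ with $e\in\{0,1\}$, then
\begin{equation}\label{eq:hall}
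k(G)=p^e+j(p^2-1)+a(p-1)(p^2-1)
\end{equation}
for an integer $a\geq0$, the \emph{abundance} of $G$; see
\cite[Satz~V.15.2]{Huppert} and \cite{Mann}. In particular,
\begin{equation}\label{eq:congruence}
k(G)\equiv |G| \pmod{(p-1)(p^2-1)}.
\end{equation}

Earlier work shows that further restrictions apply at both ends of
$\cK(p,n)$. For fixed $p$, only finitely many $p$-groups have a given
abundance: this was proved by Poland~\cite{Poland} for abundance zero and
by Jaikin-Zapirain~\cite{Jaikin00} in general.
Jaikin-Zapirain~\cite{Jaikin11} later showed that the least element of
$\cK(p,n)$ is at least a constant multiple of $n\log n/\log\log n$. At
the other end, Eberhard~\cite{Eberhard} proved that the ratios $k(G)/|G|$
form a nowhere dense set. Less is known about the bulk of $\cK(p,n)$.
Boston and Isaacs~\cite{BostonIsaacs} studied its cardinality, and proved
that $|\cK(p,9)|$ tends to infinity with $p$. O'Brien and Voll~\cite{OV}
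expressed the class numbers of many $p$-groups in terms of the ranks of
matrices of linear forms, and placed the examples of Boston and Isaacs in
this framework. Rossmann~\cite{Rossmann} showed that the class numbers of
unipotent groups can depend on the finite ground field in a wild way.

We fix $p$ and let $n$ grow. Theorem~\ref{thm:A} says that, away from the
two ends, Hall's congruence is the only restriction: $\cK(p,n)$ contains
a full arithmetic progression which runs from $p^{O(\sqrt n)}$ to
$p^{n-O(\log n)}$. Theorem~\ref{thm:B} says that such a progression has
to stop a power of $n$ short of $p^n$. Together they determine
$|\cK(p,n)|$ up to a factor which is polynomial in $n$.

Our starting point is the rank formula of O'Brien and Voll, read in the
reverse direction. We design a matrix of linear forms whose rank can be
changed along any one of many chosen lines, without affecting the rank
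elsewhere. The lines control the digits of the class number in
base~$p^2$. A matrix in $O(\log n)$ variables suffices, and this accounts
for the upper end of the progression. To reach small class numbers we
couple the matrix, through two cocycles, to a group of large nilpotency
class.

\medskip

The results are stated in Section~\ref{sec:results}, and
Theorems~\ref{thm:A} and~\ref{thm:B} are proved in
Section~\ref{sec:proofs}. Section~\ref{sec:consequences} contains the
proofs of their corollaries.

\subsection{Notation}
The prime $p$ is fixed throughout and may equal $2$. Implied constants
depend only on $p$, and logarithms are to base $p$. We set
$$
q=p^2,\qquad Q=p^4,\qquad \zeta=e^{2\pi i/p}.
$$
All groups whose classes we count are finite $p$-groups. The
\emph{defect} of such a group is
$$
\delta(G)=\log|G|-\log k(G).
$$
It is nonnegative, and additive on direct products. We write $\Irr(G)$
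for the set of irreducible complex characters of $G$.

All matrices are square, with entries in $\Fp$ or linear forms over
$\Fp$. We write $\rk$ and $\cork$ for rank and corank, $I_m$ for the
identity matrix of size $m$, and $\oplus$ for the block diagonal sum. We
fix a $2\times2$ matrix $\Omega$ over $\Fp$ with no eigenvalue in $\Fp$.
We regard $\{0,1\}^b$ as a subset of $\Fp^b$.

\section{The main results}\label{sec:results}

\begin{thmABC}\label{thm:A}
For every prime $p$ there is a constant $C$ with the following property.
Let $n$ and $k$ be positive integers such that
$$
p^{C\sqrt n}\leq k\leq \frac{p^n}{n^C}.
$$
There is a group of order $p^n$ with exactly $k$ conjugacy classes if and
only if
$$
k\equiv p^n \pmod{(p-1)(p^2-1)}.
$$
If, in addition, $k\geq p^{n-\sqrt n}$, then the group may be chosen to
have nilpotency class~$2$ and, for odd $p$, exponent $p$.
\end{thmABC}

Closer to $p^n$, class numbers are very sparse. Thus the factor $n^C$ in
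Theorem~\ref{thm:A} cannot be replaced by $n^{\theta}$ for any
$\theta<1/4$.

\begin{thmABC}\label{thm:B}
Fix a prime $p$ and a real number $\theta$ with $0<\theta<1/4$. As
$n\to\infty$, the number of elements of $\cK(p,n)$ which are at least
$p^n/n^\theta$ is $p^{o(n)}$.
\end{thmABC}

The two theorems give the rate of growth in $n$ of the quantity
considered by Boston and Isaacs.

\begin{corollary}\label{cor:count}
For every prime $p$ there is a constant $C'$ such that, for all
sufficiently large $n$,
$$
\frac{p^n}{n^{C'}}\leq|\cK(p,n)|\leq\frac{p^n}{n^{1/5}}.
$$
\end{corollary}

We may also ask which integers occur when the order is left free.

\begin{corollary}\label{cor:integers}
Let $p$ be a prime.
\begin{enumerate}
\item A sufficiently large integer is the class number of a finite
$p$-group if and only if it is congruent to $1$ or $p$ modulo $p^2-1$.
\item Every sufficiently large integer is the abundance of a finite
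$p$-group.
\end{enumerate}
In both parts, groups of nilpotency class $2$ suffice.
\end{corollary}

\begin{example}
For $p=2$ the modulus in \eqref{eq:congruence} is $3$. With finitely many
exceptions, the class numbers of finite $2$-groups are therefore exactly
the positive integers not divisible by $3$. Between $2^{C\sqrt n}$ and
$2^n/n^C$, those of the groups of order $2^n$ are exactly the integers
congruent to $(-1)^n$ modulo~$3$.
\end{example}

\begin{remark}
We do not describe $\cK(p,n)$ below $p^{C\sqrt n}$. Doing so would
require the order of magnitude of its least element, which is an open
problem. We know of no family of groups of order $p^n$, with $p$ fixed,
whose class numbers are $p^{o(\sqrt n)}$. The lower limit in
Theorem~\ref{thm:A} thus matches the smallest examples known to us, up to
the value of $C$, but it is far from the lower bound in \cite{Jaikin11}.
\end{remark}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sec:proofs}

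The group in Theorem~\ref{thm:A} is assembled from three parts. The first
has few classes and supplies most of the defect
(Proposition~\ref{prop:bulk}). The second fixes the leading digits of the
class number (Proposition~\ref{prop:approx}). The third fixes all the
remaining digits (Proposition~\ref{prop:exact}). The proof of
Theorem~\ref{thm:B} is independent of these constructions.

\subsection{Counting twisted classes}
A \emph{cocycle} on a group $H$ will mean a normalized $2$-cocycle
$\alpha:H\times H\to\Fp$ for the trivial action. We use the same symbol
for a cocycle and its inflations. Define
$$
k_\alpha(H)=\frac1{|H|}\sum_{\substack{g,h\in H\\ gh=hg}}
\zeta^{\alpha(g,h)-\alpha(h,g)}.
$$
The exponent is the commutator of lifts of $g$ and $h$ to the central
extension defined by $\alpha$. For fixed $g$ it is a homomorphism
$C_H(g)\to\Fp$. Hence $k_\alpha(H)$ is the number of conjugacy classes of
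elements $g$ for which this homomorphism is trivial, the so-called
$\alpha$-regular classes. In particular $k_\alpha(H)$ is an integer, and
\begin{equation}\label{eq:basic}
1\leq k_\alpha(H)\leq k_0(H)=k(H),\qquad
k_{s\alpha}(H)=k_\alpha(H)\quad\text{for }s\in\Fp^\times.
\end{equation}
If $\alpha'$ is a cocycle on $H'$, then the definition gives
\begin{equation}\label{eq:product}
k_{\alpha+\alpha'}(H\times H')=k_\alpha(H)\,k_{\alpha'}(H').
\end{equation}

Cocycles $\alpha_1,\dots,\alpha_r$ on $H$ define a central extension $E$
of $H$ by $\Fp^r$, namely the set $H\times\Fp^r$ with product
$(g,z)(h,z')=(gh,\,z+z'+(\alpha_i(g,h))_i)$.

\begin{lemma}\label{lem:extension}
For every cocycle $\beta$ on $H$,
$$
k_\beta(E)=\sum_{\bfy\in\Fp^r}k_{\beta+y_1\alpha_1+\dots+y_r\alpha_r}(H).
$$
\end{lemma}

\begin{proof}
The elements $(g,z)$ and $(h,z')$ commute if and only if $gh=hg$ and
$\alpha_i(g,h)=\alpha_i(h,g)$ for all $i$. The latter condition has
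indicator function
$p^{-r}\sum_{\bfy}\zeta^{\sum_i y_i(\alpha_i(g,h)-\alpha_i(h,g))}$. There
are $p^{2r}$ choices for $(z,z')$, and $|E|=p^r|H|$.
\end{proof}

A matrix $M_0$ of size $m$ over $\Fp$ defines a cocycle
$$
\langle M_0\rangle:\big((u,v),(u',v')\big)\mapsto uM_0(v')^{\mathrm{tr}}
$$
on $\Fp^{2m}=\Fp^m\times\Fp^m$. As
$\sum_{u,v}\zeta^{uM_0v^{\mathrm{tr}}}=p^{m+\cork M_0}$, we have
\begin{equation}\label{eq:bilinear}
k_{\langle M_0\rangle}(\Fp^{2m})=q^{\cork M_0}.
\end{equation}
Given a matrix of linear forms $M(\bfY)=Y_1M_1+\dots+Y_rM_r$ of size $m$,
let $\Gamma(M)$ be the extension of $\Fp^{2m}$ defined by
$\langle M_1\rangle,\dots,\langle M_r\rangle$. It has order $p^{2m+r}$
and class at most $2$, and it has exponent $p$ if $p$ is odd. By
Lemma~\ref{lem:extension},
\begin{equation}\label{eq:rank}
k_{\langle M_0\rangle}(\Gamma(M))=\sum_{\bfy\in\Fp^r}q^{\cork(M_0+M(\bfy))}.
\end{equation}
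For $M_0=0$ and odd $p$, this is a special case of the formulae in
\cite[Theorem~B]{OV}.

The class number of a direct product is divisible by those of its
factors. The following property will allow us to avoid this
divisibility.

\begin{definition}
A $p$-group $H$ is \emph{flexible} if it has cocycles $\alpha$ and
$\beta$ such that $k_\alpha(H)$ is prime to $p$ and $k_\beta(H)$ is a
power of $p$.
\end{definition}

By \eqref{eq:product}, direct products of flexible groups are flexible.

\subsection{Flexible groups with few classes}
Let $e\geq2$ and let $\omega_1,\dots,\omega_e$ be a basis of $\F_{p^e}$
over $\Fp$. Let $M_i$ be the matrix of multiplication by $\omega_i$, and
set
$$
E_e=\Gamma(Y_1M_1+\dots+Y_{e-1}M_{e-1}).
$$
Every nontrivial linear combination of $M_1,\dots,M_e$ is invertible. By
\eqref{eq:rank}, $k(E_e)=p^{2e}+p^{e-1}-1$ and
$k_{\langle M_e\rangle}(E_e)=p^{e-1}$. Thus $E_e$ is flexible, and
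\begin{equation}\label{eq:heisenberg}
|E_e|=p^{3e-1},\qquad \log k(E_e)<2e+1,\qquad e-2<\delta(E_e)<e-1.
\end{equation}

For larger defects we use generalized Suzuki groups. Let $N$ be a prime,
let $K=\F_{p^N}$, and let $\cO=K[[\sigma]]$ be the skew power series ring
in which $\sigma a=a^p\sigma$ for $a\in K$. The group
$$
H_c=(1+\sigma\cO)/(1+\sigma^{c+1}\cO)
$$
has order $p^{Nc}$. Classes and characters of such groups were studied by
Hanaki and Okuyama~\cite{HanakiOkuyama} and by Riedl~\cite{Riedl}. The
class number formula below is known from that work; we include a proof
for completeness.

\begin{lemma}\label{lem:suzuki}
If $1\leq c<N$, then
$$
k(H_c)=1+(p^N-1)(1+p+\dots+p^{c-1}).
$$
If $c+1<N$, then $H_c$ has a cocycle $\gamma$ with $k_\gamma(H_c)=p^c$.
\end{lemma}

\begin{proof}
Let $x\in\cO$ have valuation $j$, where $1\leq j\leq c$, and leading
coefficient $a$. The element $\sigma^N$ is central and $\gcd(j,N)=1$. So
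a suitable product $\pi$ of integral powers of $x$ and $\sigma^N$, formed
in the division ring $K((\sigma))$, has valuation $1$ and commutes with
$x$.

Suppose that $y\in\sigma\cO$ commutes with $x$ modulo $\sigma^{c+1}\cO$,
and that $y$ has valuation $i\leq c-j$ and leading coefficient $u$. Then
$au^{p^j}=ua^{p^i}$. The quotient of two nonzero solutions $u$ of this
equation is fixed by the $p^j$th power map, and so lies in $\Fp$. Hence
subtracting an $\Fp$-multiple of $\pi^i$ from $y$ raises its valuation.
It follows that the centralizer of $1+x$ in $H_c$ is the image of
$$
1+\Fp\pi+\dots+\Fp\pi^{c-j}+\sigma^{c-j+1}\cO,
$$
which has order $p^{c-j+Nj}$. For each $j$ there are $(p^N-1)p^{N(c-j)}$
such elements $1+x$ in $H_c$, and they form $(p^N-1)p^{c-j}$ classes.
This proves the first claim.

The group $H_{c+1}$ is a central extension of $H_c$ by
$K\sigma^{c+1}\cong\Fp^N$, defined by cocycles $\gamma_1,\dots,\gamma_N$,
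say. For $a\in K^\times$, the automorphism of $\cO$ which fixes $K$ and
sends $\sigma$ to $a\sigma$ multiplies $K\sigma^{c+1}$ by
$a^{1+p+\dots+p^c}$. Since $\gcd(c+1,N)=1$, this exponent is prime to
$|K^\times/\Fp^\times|$. These automorphisms therefore permute the
hyperplanes of $K\sigma^{c+1}$ transitively. The quotient of $H_{c+1}$ by
the hyperplane corresponding to $\bfy\neq0$ has class number
$k(H_c)+(p-1)k_{\sum y_i\gamma_i}(H_c)$. So $k_{\sum y_i\gamma_i}(H_c)$
is the same for all $\bfy\neq0$. By Lemma~\ref{lem:extension} it equals
$(k(H_{c+1})-k(H_c))/(p^N-1)=p^c$.
\end{proof}

Both numbers in Lemma~\ref{lem:suzuki} are divisible by $p$. Passing to a
wreath product removes this common factor.

\begin{lemma}\label{lem:wreath}
If $2\leq c\leq N-2$, then $S=(H_c\wr C_p)\times\Fp^2$ is flexible. It
has order $p^{pNc+3}$, and $\log k(S)\leq 2pN+3$.
\end{lemma}

\begin{proof}
Write $\kappa=k(H_c)$ and $W=H_c\wr C_p$, so that
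$k(W)=(\kappa^p-\kappa)/p+p\kappa$. By Lemma~\ref{lem:suzuki},
$\kappa\leq p^{2N}$ and $\kappa\equiv-p\pmod{p^2}$. Hence
$k(W)\leq p\kappa^p\leq p^{2pN+1}$ and $k(W)\equiv1\pmod p$. The bound on
$k(S)$ follows. The cocycle $\alpha(u,u')=u_1u_2'$ on $\Fp^2$ satisfies
$k_\alpha(S)=k(W)$, by \eqref{eq:product} and \eqref{eq:bilinear}, and
this number is prime to $p$.

Let $\widehat H$ be the extension of $H_c$ defined by the cocycle
$\gamma$ of Lemma~\ref{lem:suzuki}. The quotient of $\widehat H\wr C_p$
by $\{z\in\Fp^p:\sum z_i=0\}$ is a central extension of $W$ by $\Fp$. It
is defined by a cocycle $\gamma'$ whose restriction to the base group
$H_c^p$ is the sum of $p$ copies of $\gamma$. Let $\lambda:W\to\Fp$ be a
homomorphism with kernel $H_c^p$, and define a cocycle on $S$ by
$$
\beta\big((g,u),(h,u')\big)=\gamma'(g,h)+\lambda(g)u_1'.
$$
In the sum defining $k_\beta(S)$, summation over $u$ and $u'$ gives a
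factor $p^4$ if $\lambda(g)=\lambda(h)=0$, and $0$ otherwise. Hence
$k_\beta(S)=p\,k_\gamma(H_c)^p$, a power of $p$.
\end{proof}

\begin{proposition}\label{prop:bulk}
Let $d\geq0$ be a real number and let $\varepsilon\in\{0,1\}$. There is a
flexible group $B$ such that
$$
d<\delta(B)<d+3,\qquad \log|B|\equiv\varepsilon\pmod 2,\qquad
\log k(B)=O(1+\sqrt d).
$$
If the last bound is weakened to $O(1+d)$, then we may take $B=E_e$ for
some~$e$.
\end{proposition}

\begin{proof}
There are integers $e$ of either parity with $d+2\leq e<d+4$. So the
second statement follows from \eqref{eq:heisenberg}, and it implies the
first for bounded~$d$.

For large $d$, choose a prime $N$ with $\sqrt d\leq N\leq2\sqrt d$ and
set $c=\lfloor(d-3)/(pN)\rfloor$. Then $2\leq c\leq N-2$, and the group
$S$ of Lemma~\ref{lem:wreath} satisfies $0\leq d-\delta(S)\leq3pN+3$.
Take $B=S\times E_e$, where $e$ is given by the second statement, applied
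to $d-\delta(S)$ and the appropriate parity.
\end{proof}

\subsection{Matrices with prescribed nonsingular points}\label{subsec:switch}
We use Valiant's expression for a sum over paths as a
determinant~\cite{Valiant}, together with the standard device of reading
the two halves of an input separately. For an even integer $b\geq2$, set
$$
g=g(b)=(p-2)b+2^{b/2+2}-3.
$$
Note that
\begin{equation}\label{eq:g}
g\geq b+2,\qquad 2^{b/2}\leq g\leq p\,2^{b/2+2}.
\end{equation}

Given $\cT\subseteq\{0,1\}^b$, we build an acyclic directed graph whose
edges are labelled by linear forms in variables $T$ and
$\bfX=(X_1,\dots,X_b)$. Put $L_{i,1}=X_i$ and $L_{i,0}=T-X_i$. The graph
has four parts.
\begin{enumerate}
\item A path leaves the source. Its $(p-2)b$ edges are labelled $X_i-cT$,
for $1\leq i\leq b$ and $c\in\Fp\setminus\{0,1\}$.
\item The end of this path is the root of a complete binary tree of depth
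$b/2$, directed away from the root. The edges leading to the leaf
$(u_1,\dots,u_{b/2})$ are labelled $L_{i,u_i}$, for $i\leq b/2$.
\item The sink is the root of a second such tree, directed towards the
root. The edges leading from the leaf $(u_{b/2+1},\dots,u_b)$ are
labelled $L_{i,u_i}$, for $i>b/2$.
\item For each $(u_1,\dots,u_b)\in\cT$, an edge labelled $T$ leads from
the corresponding leaf of the first tree to that of the second.
\end{enumerate}
There are $g+1$ vertices. Number them $0,\dots,g$, independently of
$\cT$, so that the source is $0$, the sink is $g$, and the numbers
increase along edges. Let $N_\cT$ be the strictly upper triangular matrix
of edge labels. Let $P_\cT(T,\bfX)$ be the matrix of size $g$ obtained
from $TI_{g+1}+N_\cT$ by deleting column $0$ and row~$g$.

\begin{lemma}\label{lem:switch}
The matrices $N_\cT(0,\bfX)$ and $P_\cT(0,\bfX)$ do not depend on $\cT$.
For $t\in\Fp^\times$ and $\bfx\in\Fp^b$,
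$$
\cork P_\cT(t,t\bfx)=
\begin{cases}0&\text{if }\bfx\in\cT,\\ 1&\text{otherwise.}\end{cases}
$$
\end{lemma}

\begin{proof}
The edges which depend on $\cT$ are labelled $T$, so the first claim
holds. For the second we may assume that $t=1$. The rows and columns
numbered $1,\dots,g-1$ form a unitriangular submatrix, so the corank is
at most $1$. By Cramer's rule, $\det P_\cT(1,\bfx)$ is, up to sign, the
$(0,g)$-entry of
$(I_{g+1}+N_\cT(1,\bfx))^{-1}=\sum_i(-N_\cT(1,\bfx))^i$. All paths from
the source to the sink have the same length, so this entry is
$$
\pm\prod_{i=1}^b\prod_{c\neq0,1}(x_i-c)\cdot
\sum_{\mathbf u\in\cT}\prod_{i=1}^bL_{i,u_i}(1,\bfx).
$$
The first factor is nonzero precisely when $\bfx\in\{0,1\}^b$. For such
$\bfx$, the second factor is $1$ if $\bfx\in\cT$ and $0$ otherwise.
\end{proof}

Thus $2^b$ independent choices are encoded in a matrix of size
$O(2^{b/2})$. To give these choices different weights we use the diagonal
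matrices
$$
D_\mu(\bfX)=X_1I_{\mu_1}\oplus\dots\oplus X_bI_{\mu_b},
$$
where $\mu=(\mu_1,\dots,\mu_b)$ is a vector of nonnegative integers.

\subsection{Approximating a class number}
Let $\cX$ be a finite set of at least two positive real numbers. We write
$\spr(\cX)=\max\cX/\min\cX$, and $\mesh(\cX)$ for the largest ratio of
two consecutive elements of $\cX$. If $\cY$ is another such set and
$\spr(\cY)\geq\mesh(\cX)$, then the product set satisfies
\begin{equation}\label{eq:mesh}
\spr(\cX\cY)\geq\spr(\cX),\qquad \mesh(\cX\cY)\leq\mesh(\cY).
\end{equation}
Indeed, the intervals spanned by the sets $x\cY$, for $x\in\cX$, cover
the interval spanned by $\cX\cY$. So each gap of $\cX\cY$ lies inside a
gap of some $x\cY$.

Call a matrix $M$ of linear forms in $Y_1,\dots,Y_r$ \emph{tame} if it is
upper triangular and the set of its diagonal entries is
$\{Y_1,\dots,Y_r\}$. Put
$$
\nu(M)=\sum_{\bfy\in\Fp^r}Q^{-\rk M(\bfy)},
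$$
so that $1\leq\nu(M)\leq p^r$. A block diagonal sum of tame matrices in
disjoint sets of variables is tame, and $\nu$ is multiplicative on such
sums.

\begin{lemma}\label{lem:tame}
Let $M$ be a tame matrix of size $m$ in $r$ variables. Then
$\Gamma(M\otimes I_2)$ is flexible. It has order $p^{4m+r}$, class number
$Q^m\nu(M)$ and defect at most $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:rank} the class number is
$\sum_{\bfy}Q^{\cork M(\bfy)}=Q^m\nu(M)$. Exactly $(p-1)^r$ of the
matrices $M(\bfy)$ are invertible, so this number is prime to $p$. Every
matrix $M(\bfy)\otimes I_2+I_m\otimes\Omega$ is block triangular with
invertible diagonal blocks. So the cocycle
$\beta=\langle I_m\otimes\Omega\rangle$ has
$k_\beta(\Gamma(M\otimes I_2))=p^r$.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $b>Q$ be even. There is a family of tame matrices in $b+2$ variables,
all of the same size $O(2^b)$, whose set $\cN(b)$ of values of $\nu$
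satisfies
$$
\spr(\cN(b))\geq1+Q^{-2g(b)},\qquad \mesh(\cN(b))\leq1+Q^{-2^{b-Q}}.
$$
\end{lemma}

\begin{proof}
Set $g=g(b)$ and $L=2^{b-Q}$. Let $\mu_i=1$ for $i\leq Q$, and let
$\mu_{Q+i}=2^{i-1}$ for $1\leq i\leq b-Q$. With one further variable $Z$,
the matrix
$$
M_\cT=\big(\operatorname{diag}(Z,T,\dots,T,Z)+N_\cT\big)\oplus D_\mu(\bfX)
$$
is tame. At a point with $T=0$, the first block is independent of $\cT$.
At a point with $TZ\neq0$, it is invertible. At a point with $Z=0$, it
has the same rank as $P_\cT$. Lemma~\ref{lem:switch} therefore gives
$$
\nu(M_\cT)=\nu(M_\varnothing)-(p-1)(Q-1)Q^{-g}
\sum_{\bfx\in\cT}Q^{-\rk D_\mu(\bfx)}.
$$
On $\{0,1\}^b$ the rank of $D_\mu$ takes each of the values $1,\dots,L$
at least $Q$ times. So, by choice of $\cT$, the last sum can be made
equal to any multiple of $Q^{-L}$ between $0$ and $1$. The resulting
values of $\nu$ form an arithmetic progression $\cN(b)$ with difference
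at most $Q^{-L}$ and total length at least $Q^{-g}$. They lie between $1$
and $p^{b+2}\leq Q^g$, and both bounds follow.
\end{proof}

\begin{proposition}\label{prop:approx}
For every positive integer $h$ there is a finite family $\cF$ of flexible
groups, all of the same order $p^{O(2^h)}$ and of defect $O(h)$, whose
set of class numbers has spread at least $p^{4h}$ and mesh at most
$1+p^{-2^h}$. The groups have the form $\Gamma(M\otimes I_2)$ with $M$
tame.
\end{proposition}

\begin{proof}
By \eqref{eq:g} there is an even constant $b_*$ such that, for all even
$b>b_*$, the number $b'=2\lceil3b/8\rceil$ satisfies
$$
Q<b'\leq 7b/8,\qquad 2^{b'-Q}\geq2g(b).
$$
Let $b_0$ be the even element of $\{h+Q,h+Q+1\}$. Define $b_{i+1}=b_i'$
as long as $b_i>b_*$, and let $b_s\leq b_*$ be the last term. Then
$\sum_i(b_i+2)=O(h)$ and $\sum_i2^{b_i}=O(2^h)$. By
Lemma~\ref{lem:scale},
$$
\mesh(\cN(b_{i+1}))\leq\spr(\cN(b_i))\quad\text{for } 0\leq i<s,\qquad
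\mesh(\cN(b_0))\leq1+p^{-2^h}.
$$

Next consider the tame matrices $Y_1I_j\oplus Y_2I_{j+2}$ and
$Y_1I_{j+1}\oplus Y_2I_{j+1}$, which have the same size. The ratio of
their values of $\nu$ is
$$
\rho=\frac{(1+(p-1)Q^{-j})(1+(p-1)Q^{-j-2})}{(1+(p-1)Q^{-j-1})^2}.
$$
It exceeds $1$, and tends to $1$ as $j\to\infty$. Fix $j$, depending only
on $p$, such that $\rho\leq1+Q^{-2g(b_*)}$. Choose $R=O(h)$ with
$\rho^R\geq p^{4h}$. Sums of $R$ blocks of these two kinds, in disjoint
sets of variables, give a set $\cN$ of values of $\nu$ with
$$
\spr(\cN)=\rho^R,\qquad \mesh(\cN)=\rho\leq\spr(\cN(b_s)).
$$

By repeated use of \eqref{eq:mesh}, the set
$\cN\,\cN(b_s)\cdots\cN(b_0)$ has spread at least $p^{4h}$ and mesh at
most $1+p^{-2^h}$. Its elements are the values of $\nu$ on tame matrices
of a common size $O(2^h)$, in a common number $O(h)$ of variables. Now
apply Lemma~\ref{lem:tame}.
\end{proof}

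\subsection{Correcting the error}

\begin{proposition}\label{prop:exact}
Let $b>q+2$ be even and let $J$ be an integer with $0\leq J<2^{b-q-2}$.
Set $g=g(b)$ and $m=3g+J$. There is an integer $A$, depending only on
$p$, $b$ and $J$, which satisfies $q^m\leq A\leq p^bq^m$ and has the
following property.

Let $H$ be a flexible group, and set $U=k(H)$ and $n=\log|H|+2m+b+1$. If
$k\equiv p^n\pmod{(p-1)(q-1)}$ and
\begin{equation}\label{eq:window}
U^2+Uq^{2g}\leq q^J,\qquad q^2U^2\leq AU-k\leq Uq^{m-g},
\end{equation}
then $k\in\cK(p,n)$.
\end{proposition}

\begin{proof}
Let $\mu_i=0$ for $i\leq q+2$, and let
$$
\mu_{q+2+i}=\min\{J,2^i-1\}-\min\{J,2^{i-1}-1\}
\quad\text{for }1\leq i\leq b-q-2.
$$
These numbers have sum $J$, and each exceeds the sum of its predecessors
by at most $1$. So their subset sums are $0,1,\dots,J$. For
$\cT\subseteq\{0,1\}^b$, define a matrix of size $m$ by
$$
M_\cT(T,\bfX)=P_\cT(T,\bfX)\oplus D_\mu(\bfX)\oplus
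\big(I_g\otimes(X_1I_2+X_2\Omega)\big).
$$
The last block is invertible at every point with $(x_1,x_2)\neq(0,0)$.
Set
$$
A=\sum_{\substack{(t,\bfx)\in\Fp^{b+1}\\ x_1=x_2=0}}
q^{\cork M_\varnothing(t,\bfx)}.
$$
Each term is at most $q^m$, with equality at the origin, so
$q^m\leq A\leq p^bq^m$.

Let $\alpha$ and $\beta$ be cocycles on $H$ as in the definition of
flexibility. The coefficient matrices of $T,X_1,\dots,X_b$ in $M_\cT$
give $b+1$ cocycles on $\Fp^{2m}$, and hence on $H\times\Fp^{2m}$. Add
$\alpha$ to the one belonging to $X_1$ and $\beta$ to the one belonging
to $X_2$, and let $G_\cT$ be the resulting central extension of
$H\times\Fp^{2m}$ by $\Fp^{b+1}$. It has order $p^n$. By
Lemma~\ref{lem:extension}, \eqref{eq:product} and \eqref{eq:bilinear},
\begin{equation}\label{eq:master}
k(G_\cT)=\sum_{(t,\bfx)\in\Fp^{b+1}}
k_{x_1\alpha+x_2\beta}(H)\,q^{\cork M_\cT(t,\bfx)}.
\end{equation}
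We show in three steps that $k(G_\cT)=k$ for some $\cT$.

\medskip
\noindent{\bf Step 1:} We allow in $\cT$ only points $\bfx$ for which
$(x_1,x_2)$ is $(0,0)$, $(1,0)$ or $(0,1)$. To these three cases we
attach the numbers
$$
U_0=Uq^{2g},\qquad U_1=k_\alpha(H),\qquad U_2=k_\beta(H),
$$
respectively, and we set $w(\bfx)=U_i\,q^{\cork D_\mu(\bfx)}$ for the
relevant $i$. By Lemma~\ref{lem:switch}, adding $\bfx$ to $\cT$ affects
only the $p-1$ terms of \eqref{eq:master} indexed by $(t,t\bfx)$ with
$t\neq0$. In view of \eqref{eq:basic}, each of them drops from
$qw(\bfx)$ to $w(\bfx)$. Thus
\begin{equation}\label{eq:linear}
k(G_\cT)=k(G_\varnothing)-(p-1)(q-1)\sum_{\bfx\in\cT}w(\bfx).
\end{equation}

\medskip
\noindent{\bf Step 2:} We claim that the sum in \eqref{eq:linear} takes
every integer value $v$ with
\begin{equation}\label{eq:v}
U^2\leq v\leq U_0q^{J+1}.
\end{equation}
The coordinates $x_3,\dots,x_{q+2}$ do not affect $w(\bfx)$. So $w$ takes
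the value $U_iq^j$, for each $j$ with $0\leq j\leq J$, at no fewer than
$q$ points belonging to case $i$. The sum therefore takes all values
$U_0v_0+U_1v_1+U_2v_2$ with integers $0\leq v_i\leq q^{J+1}$.

Given $v$ as in \eqref{eq:v}, write $v=U_0v_0+v'$ with
$U^2\leq v'<U^2+U_0$. Then $0\leq v_0\leq q^{J+1}$. The positive integers
$U_1$ and $U_2$ are coprime, and $v'\geq U_1U_2$ by \eqref{eq:basic}.
Hence $v'=U_1v_1+U_2v_2$ with nonnegative integers $v_1$ and $v_2$. Both
are at most $v'<q^J$, by \eqref{eq:window}. This proves the claim.

\medskip
\noindent{\bf Step 3:} For $\cT=\varnothing$, the terms of
\eqref{eq:master} with $x_1=x_2=0$ have sum $AU$. Each of the other terms
is at most $Uq^{m-2g}$, and there are at most $p^{b+1}\leq q^g$ of them.
With \eqref{eq:window} this gives
$$
q^2U^2\leq k(G_\varnothing)-k\leq2Uq^{m-g}=2U_0q^J.
$$
By \eqref{eq:congruence}, applied to $G_\varnothing$, the number
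$v=(k(G_\varnothing)-k)/((p-1)(q-1))$ is an integer. It satisfies
\eqref{eq:v}, since $1\leq(p-1)(q-1)\leq q^2$. Step~2 and
\eqref{eq:linear} now give a set $\cT$ with $k(G_\cT)=k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
The congruence is necessary by \eqref{eq:congruence}. Suppose that it
holds, and write $\ell=\log k$, so that
$$
C\sqrt n\leq\ell\leq n-C\log n.
$$
These inequalities force $n\geq C^2$ and $\ell\geq C^2$. We shall take
$C$ large, and no implied constant below depends on $C$.

Let $b$ be the least even integer with $2^{b-q-2}>\ell$, and set
$g=g(b)$. Let $h$ be the least integer with $2^h\geq4g$, and set
$\eta=p^{-2^h}$. By \eqref{eq:g}, both $g$ and $2^h$ are $O(\sqrt n)$,
and
\begin{equation}\label{eq:h}
4h\geq b+6,\qquad 3\eta p^b\leq q^{-g}.
\end{equation}

Let $\cF$ be the family of Proposition~\ref{prop:approx} for this $h$,
and let $\delta_+$ be the largest defect of a group in $\cF$. As
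$\delta_+=O(\log n)$, the number $d=n-\ell-\delta_+$ is nonnegative for
large $C$. Let $B$ be the group of Proposition~\ref{prop:bulk} for this
$d$, with the parity chosen so that
$$
m=\tfrac12\big(n-b-1-\log|B\times F|\big)
$$
is an integer for $F\in\cF$. This integer does not depend on $F$. Set
$J=m-3g$. Each group $B\times F$ is flexible, and its class number $U_F$
satisfies $\log U_F=O(\sqrt n)$. Substituting
$\log|B\times F|=\log U_F+\delta(B)+\delta(F)$ into the definition of $m$
gives
\begin{equation}\label{eq:m}
2m+\log U_F-\ell=\big(\delta_+-\delta(F)\big)-\big(\delta(B)-d\big)-b-1.
\end{equation}

Taking $\delta(F)=\delta_+$ in \eqref{eq:m}, we see that $2m<\ell$ and
$2J=\ell-O(\sqrt n)$. Since $\ell\geq C\sqrt n$, for large $C$ we have
$0\leq J<2^{b-q-2}$ and
\begin{equation}\label{eq:sizes}
q^J\geq2k^{1/5},\qquad
\max\{U_F,\,q^{2g},\,\eta^{-1}\}\leq k^{1/10}\quad\text{for all }F\in\cF.
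\end{equation}

Let $A$ be the integer attached to $b$ and $J$ by
Proposition~\ref{prop:exact}. Then $\log(AU_F/k)$ is the left-hand side
of \eqref{eq:m} plus a number between $0$ and $b$. It is negative when
$\delta(F)=\delta_+$. When $\delta(F)$ is least, it is at least
$4h-b-4\geq2$, by the bound on the spread. So $(1+\eta)k$ lies between
the least and the greatest of the numbers $AU_F$. By the bound on the
mesh, we can choose $F\in\cF$ such that $U=U_F$ satisfies
$$
(1+\eta)k\leq AU\leq(1+\eta)^2k.
$$

We verify \eqref{eq:window} for $H=B\times F$. By \eqref{eq:sizes},
$$
U^2+Uq^{2g}\leq2k^{1/5}\leq q^J,\qquad
q^2U^2\leq k^{3/10}\leq\eta k\leq AU-k.
$$
By \eqref{eq:h},
$$
AU-k\leq3\eta k\leq3\eta AU\leq3\eta p^bq^mU\leq Uq^{m-g}.
$$
Proposition~\ref{prop:exact} shows that $k\in\cK(p,n)$.

Finally suppose that $k\geq p^{n-\sqrt n}$. Then $d\leq\sqrt n$, so we
may take $B=E_e$ and still have $\log k(B)=O(\sqrt n)$. In this case
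$H=\Gamma(M)$ for some matrix $M$, and its flexibility is witnessed by
$\alpha=0$ and a cocycle of the form $\beta=\langle M_0\rangle$. The
group constructed in Proposition~\ref{prop:exact} is then
$\Gamma((M+X_2M_0)\oplus M_\cT)$. It is nonabelian, as $k<p^n$. So it has
class $2$, and exponent $p$ if $p$ is odd. \qed

\subsection{Proof of Theorem~\ref{thm:B}}
We show that a class number close to $|G|$ has few significant digits in
base $p$. The structural part of the argument is a variant of
P.~M.~Neumann's theorem on groups with many commuting
pairs~\cite{Neumann}. Counting commuting pairs one pair of cosets at a
time, by means of character sums, follows Eberhard~\cite{Eberhard}. What
we need in addition is a polynomial bound on the number of different
magnitudes of these sums.

\begin{lemma}\label{lem:structure}
Let $T\geq2$ be an integer, and let $G$ be a $p$-group with
$k(G)\geq|G|/T$. There are normal subgroups $Z\leq A\leq H$ of $G$ such
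that $[A,H]\leq Z$, $[A,Z]=1$ and
$$
|Z|\leq2T,\qquad |G:H|\leq2T,\qquad \log|G:A|=O(T\log^2T).
$$
\end{lemma}

\begin{proof}
Give $\Irr(G)$ the probability measure $\pi(\chi)=\chi(1)^2/|G|$, and let
$X=\{\chi\in\Irr(G):\chi(1)^2\leq2T\}$. The mean of $\chi(1)^{-2}$ is
$k(G)/|G|\geq1/T$, so $\pi(X)\geq1/(2T)$. Let $N$ be the intersection of
the kernels of the characters in $X$. Then $\pi(X)\leq1/|N|$, so
$|N|\leq2T$.

For $\chi\in\Irr(G)$, let $\chi X$ be the set of irreducible constituents
of $\chi\sum_{\psi\in X}\psi(1)\psi$. This character is contained in
$\chi(1)$ times the regular character. Comparing degrees gives
$\pi(\chi X)\geq\pi(X)$.

Let $X^j$ be the set of irreducible constituents of products of $j$
members of $X$, with $X^0=\{1\}$ and $X^j=\varnothing$ for $j<0$. For
$j\geq0$ these sets increase strictly until they reach $\Irr(G/N)$, by
the Burnside--Brauer theorem \cite[Theorem~4.3]{IsaacsCT}. Suppose that
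$X^{6T}\neq\Irr(G/N)$, and pick $\chi_i\in X^{3i}\setminus X^{3i-1}$ for
$0\leq i\leq2T$. As $X$ is closed under complex conjugation,
$\chi_iX\subseteq X^{3i+1}\setminus X^{3i-2}$. We obtain $2T+1$ disjoint
sets, each of measure at least $1/(2T)$, which is impossible. Hence all
character degrees of $G/N$ are at most $(2T)^{3T}$.

By a theorem of Isaacs and Passman, a $p$-group with largest character
degree $f$ has an abelian subgroup of index at most $f^4$; see
\cite[Theorem~12.26]{IsaacsCT}. By a theorem of Chermak and Delgado, it
then has a characteristic abelian subgroup of index at most $f^8$; see
\cite[Theorem~1.41]{IsaacsFGT}. So $G/N$ has a normal abelian subgroup
$B/N$ of index at most $(2T)^{24T}$.

The mean over $G$ of the reciprocal of the class size is $k(G)/|G|$. So
at least $|G|/(2T)$ elements have at most $2T$ conjugates. Together with
$B$ they generate a normal subgroup $H$ of index at most $2T$. This
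subgroup is already generated by $B$ and some $s\leq\log|G:B|$ of these
elements, say $h_1,\dots,h_s$. Set
$$
A=B\cap C_G(H/N)\cap C_G(N),\qquad Z=A\cap N.
$$
The commutator conditions hold by construction. As $B/N$ is abelian, $A$
contains every element of $B$ which centralizes $N$ and $h_1,\dots,h_s$.
Thus $|G:A|\leq|G:B|\,(2T)^s\,(2T)!$, which gives the last bound.
\end{proof}

We now prove Theorem~\ref{thm:B}. Let $G$ have order $p^n$, suppose that
$k(G)\geq p^n/T$, and choose $Z$, $A$ and $H$ as in
Lemma~\ref{lem:structure}. Consider a pair of cosets $(Ax,Ay)$ containing
a commuting pair, and choose the representatives $x$ and $y$ to commute.
For $a,b\in A$, the elements $ax$ and $by$ commute if and only if
$$
\gamma(a,b):=a\,(xbx^{-1})\,(yay^{-1})^{-1}\,b^{-1}
$$
is trivial. Modulo $Z$, the map $\gamma$ is a homomorphism
$A\times A\to A/Z$. Since $H$ acts trivially on $A/Z$, its kernel $M$
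depends only on $(xH,yH)$.

Commutators in $A$ lie in the central subgroup $Z$. Reordering factors
therefore gives
$$
\gamma(uv)=\gamma(u)\gamma(v)\beta(u,v)\qquad\text{for }u,v\in M,
$$
where $\beta(u,v)\in Z$ is a product of commutators, each involving one
factor of $\gamma(u)$ and one factor of $\gamma(v)$. Thus $\beta$ is
multiplicative in each argument. A commutator in $A$ depends only on the
images of its entries in $A/Z$, so $\beta$ too depends only on $(xH,yH)$.

The number of commuting pairs in $Ax\times Ay$ is
$$
\frac1{|Z|}\sum_{\lambda\in\Irr(Z)}S_\lambda,\qquad\text{where }
S_\lambda=\sum_{u\in M}\lambda(\gamma(u)).
$$
Let $R_\lambda$ be the subgroup of those $u\in M$ with
$\lambda(\beta(u,v))=1$ for all $v\in M$. Then
$$
|S_\lambda|^2=\sum_{u,v\in M}\lambda\big(\gamma(uv)\gamma(v)^{-1}\big)
=|M|\sum_{u\in R_\lambda}\lambda(\gamma(u)).
$$
As $\lambda\circ\gamma$ is a homomorphism on $R_\lambda$, this is either
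$0$ or $|M||R_\lambda|$. Set
$$
e=\big\lfloor\tfrac12\log(|M||R_\lambda|)\big\rfloor.
$$
This integer lies between $0$ and $2n$. It depends only on $xH$, $yH$ and
$\ker\lambda$, and so takes at most $8T^3$ values.

The sum $S_\lambda$ is an integer of the field of $p^n$th roots of unity.
That field has a unique prime above $p$, so $S_\lambda$ and its complex
conjugate have the same valuation there. It follows that $S_\lambda/p^e$
is an algebraic integer, and its absolute value is at most $\sqrt p$.
Summing over all pairs of cosets and all $\lambda$, and collecting the
terms with the same $e$, we find that
$$
|Z|\,|G|\,k(G)=\sum_e a_ep^e,\qquad |a_e|\leq\sqrt p\,|Z|\,|G:A|^2,
$$
where the sum has at most $8T^3$ terms. Galois conjugate characters of
$Z$ have the same kernel, so each $a_e$ is a rational integer.

Given $n$, the class number $k(G)$ is determined by $|Z|$ and the pairs
$(e,a_e)$. The logarithm of the number of possibilities is therefore
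$$
O\big(T^3(\log n+T\log^2T)\big).
$$
For $T=\lceil n^\theta\rceil$ with $0<\theta<1/4$, this is $o(n)$. \qed

\section{Consequences of Theorems~\ref{thm:A} and~\ref{thm:B}}
\label{sec:consequences}

\subsection{Proof of Corollary~\ref{cor:count}}
For large $n$, the interval in Theorem~\ref{thm:A} contains at least
$p^n/n^{C+1}$ integers which satisfy the congruence. This gives the lower
bound. The modulus in \eqref{eq:congruence} is at least $3$, so
$\cK(p,n)$ has at most $1+p^n/(3n^{1/5})$ elements below $p^n/n^{1/5}$.
By Theorem~\ref{thm:B} it has only $p^{o(n)}$ other elements, and the
upper bound follows. \qed

\subsection{Proof of Corollary~\ref{cor:integers}}
The condition in (1) is necessary by \eqref{eq:hall}. For the converse,
note that
$$
p^{2j+e}\equiv p^e+j(p^2-1)\pmod{(p-1)(p^2-1)}.
$$
So if $k$ is congruent to $1$ or $p$ modulo $p^2-1$, then any $2(p-1)$
consecutive positive integers include an $n$ with
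$p^n\equiv k\pmod{(p-1)(p^2-1)}$. Choose such an $n$ with
\begin{equation}\label{eq:n}
n=\log k+\tfrac12\sqrt{\log k}+O(1).
\end{equation}
For large $k$ we have $C\log n\leq n-\log k\leq\sqrt n$ and
$\log k\geq C\sqrt n$. Theorem~\ref{thm:A} gives a group of order $p^n$
and class $2$ with $k$ conjugacy classes.

For (2), let $a$ be a large integer. Set
$n=\lceil\log a+\frac12\sqrt{\log a}\,\rceil$, and let $k$ be the
right-hand side of \eqref{eq:hall}. Then $\log k=\log a+O(1)$, so
\eqref{eq:n} holds again. The group provided by Theorem~\ref{thm:A} has
abundance $a$. \qed

\end{document}
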